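\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[text={6in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ric}{\operatorname{Ric}_o}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title[The porous medium equation with reaction: a short proof]{A short proof of blow-up and global existence\\ for the porous medium equation with reaction\\ on Cartan-Hadamard manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Grillo, Muratori and Punzo on global existence and blow-up for $u_t=\Delta(u^m)+u^p$ on negatively curved manifolds, including their pointwise bounds. One identity yields three barriers, each verified in a few lines. A single subsolution serves for both $p>m$ and $p<m$. For $p<m$, an explicit travelling wave replaces the original supersolutions. It removes the restriction $p\le(m+1)/2$ and shows that supports spread at most linearly in time.
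\end{abstract}

\maketitle

\section{Introduction}

We study the Cauchy problem
\begin{equation}\label{pb}
\begin{cases}
u_t=\Delta(u^m)+u^p & \text{in } M\times(0,T),\\
u=u_0 & \text{in } M\times\{0\},
\end{cases}
\end{equation}
with $m,p>1$ and a bounded datum $u_0\ge0$. Here $M$ is a \emph{Cartan-Hadamard manifold} of dimension $N\ge2$: it is complete, simply connected and has nonpositive sectional curvature. Fix a pole $o\in M$, let $r$ be the distance from $o$, and let $\Ric$ be the Ricci curvature in the direction $\nabla r$. We assume one of the bounds
\begin{align}
\Ric&\le-(N-1)h^2\quad\text{for some }h>0,\label{up}\\
\Ric&\ge-(N-1)k^2\quad\text{for some }k>0.\label{low}
\end{align}

In $\mathbb R^N$, small data can give global solutions when $p>m+2/N$, whereas all nontrivial solutions blow up when $p<m+2/N$, see \cite{SGKM}. Manifolds of polynomial volume growth behave similarly \cite{Z}. Negative curvature changes this. On hyperbolic space with $m=1$, small data give global solutions for every $p>1$ \cite{BPT}. For $m>1$ and no reaction, V\'azquez \cite{VazH} showed that the pressure $u^{m-1}$ approaches a cone whose radius grows like $\log t$; see \cite{GMV} for more general manifolds.

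Grillo, Muratori and Punzo \cite{GMP} treated problem \eqref{pb} by comparing $u$ with the functions
\begin{equation}\label{U}
U(x,t):=C\zeta(t)\left[1-\frac ra\,\eta(t)\right]_+^{\frac1{m-1}}.
\end{equation}
Their main results are bounds $u\le U$ or $u\ge U$, with the following consequences.

\smallskip
\noindent\textbf{The results of \cite{GMP}}, for compactly supported data:
\begin{itemize}
\item if $p>m$ and \eqref{up} holds, small data give global solutions (Theorem \ref{T1});
\item if $p>m$ and \eqref{low} holds, large data give finite-time blow-up (Theorem \ref{T2});
\item if $p\le(m+1)/2$ and \eqref{up} holds, all solutions are global (Theorem \ref{T3});
\item if $p<m$ and \eqref{low} holds, large data give unbounded solutions (Theorem \ref{T4}).
\end{itemize}

The proofs in \cite{GMP} use two general criteria and seven lemmas that check them case by case. The subsolutions are glued from two pieces, and their criterion comes from maximizing a nonlinear function of the profile. The same scheme is used for weighted Euclidean equations in \cite{MP}. Grillo, Meglioli and Punzo \cite{GMeP1,GMeP2} later obtained global existence from Sobolev and Poincar\'e inequalities, through smoothing estimates. In particular \cite{GMeP1} covers all $p<m$ for $N\ge3$ and $L^m$ data, with an exponential bound on $\|u(t)\|_\infty$. That method does not locate the support, and the infinite-time blow-up on manifolds in \cite{GMeP1} relies on the subsolutions of \cite{GMP}.

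We keep the comparison method and the cones of \cite{VazH,GMP}, and shorten the proof in three ways.

\smallskip
\noindent\textbf{The present proof.}
\begin{itemize}
\item We describe a cone by its slope $b$ and by the distance $\xi$ to its front. The reaction then enters only through the factor $b^{(p-m)/(m-1)}$, and the conditions on the parameters decouple.
\item If this factor is large, a cone is a subsolution: diffusion gives the right sign near the front, and reaction gives it elsewhere. This covers steep cones for $p>m$ and flat cones for $p<m$ at once, with no maximization. The standard smoothing $\sqrt{1+r^2}$ of the distance makes gluing unnecessary.
\item For $p<m$ we do not use cones as supersolutions. The single wave $A(R_1+\sigma t-r)_+^{1/(m-p)}$ is a supersolution for every $p\in(1,m)$, and it lies below the upper barriers of \cite{GMP} for large $\tau$.
\end{itemize}
The exponent $1/(m-p)$ balances the reaction against the drift caused by curvature. Travelling waves for one-dimensional equations with such a drift are a classical subject, see e.g.\ \cite{dPS}, but to our knowledge this barrier has not been used for \eqref{pb}.

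A fifth theorem of \cite{GMP}, on stationary supersolutions, already has a very short proof. We include it as Theorem \ref{T5}, since one of its hypotheses needs correcting (Remark \ref{corr}).

Section 2 recalls standard facts, and Section 3 states the theorems. The barriers are built in Section 4 and applied in Section 5.

\section{Preliminaries}

We write $B_R$ for the ball of radius $R$ about $o$, and set
\[
\LL w:=w_t-\Delta(w^m)-w^p,\qquad \theta:=\frac{p-1}{m-1}.
\]
Thus $\theta-1$ has the sign of $p-m$.

\subsection{Laplacian comparison}

Assumption \eqref{up} is used only through the inequality
\begin{equation}\label{lapl}
\Delta r\ge\ell:=h\sqrt{N-1}\qquad\text{in }M\setminus\{o\}.
\end{equation}
This is known (cf.\ \cite{Ding} and \cite[Theorem 2.15]{Xin}) and quick to check. Since $\nabla^2r\ge0$, along each ray from $o$ the function $y=\Delta r$ satisfies $y'=-|\nabla^2r|^2-\Ric\ge\ell^2-y^2$. As $y(0^+)=+\infty$, it cannot fall below $\ell$.

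Under \eqref{low}, the Laplacian comparison theorem \cite{GW} gives $\Delta r\le(N-1)k\coth(kr)\le(N-1)(k+1/r)$. Hence the smooth function $\rho:=\sqrt{1+r^2}-1\ge0$ satisfies
\begin{equation}\label{rho}
r-1\le\rho\le r,\qquad \Delta\rho\le L:=N+(N-1)k,\qquad |\nabla\rho|^2\ge\tfrac12\ \text{ where }\rho\ge\tfrac12 .
\end{equation}
Indeed, $\Delta\rho=(1+r^2)^{-3/2}+r(1+r^2)^{-1/2}\Delta r$ and $|\nabla\rho|^2=1-(1+\rho)^{-2}$.

\subsection{Local existence and comparison}

As in \cite{GMP}, \emph{the solution} $u$ of \eqref{pb} is the minimal one, obtained by the usual exhaustion (see \cite{ACP,Vaz07} for the Dirichlet theory). Let $u_j\ge0$ be the very weak solution in $B_j$ with zero boundary values. This means that
\[
\int_{B_j}(u_j\varphi)(t_0)=\int_{B_j}u_0\,\varphi(0)+\int_0^{t_0}\!\!\int_{B_j}\big(u_j\varphi_t+u_j^m\Delta\varphi+u_j^p\varphi\big)
\]
for all smooth $\varphi$ vanishing on $\partial B_j$. Each $u_j$ exists as long as it stays bounded, and $u$ is the increasing limit of the $u_j$. The \emph{maximal existence time} $S$ is the supremum of the $T$ for which $u$ is bounded in $M\times(0,T)$. Comparison with $y'=y^p$ from time $t$ on gives $(p-1)(S-t)\|u(t)\|_\infty^{p-1}\ge1$. So if $S<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\to S^-$.

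We use the comparison principle in the following form. The proof is the classical duality argument of \cite{ACP}, which we recall because that paper works in one dimension.

\begin{lem}\label{comp}
Let $w\ge0$ be continuous in $M\times[0,T)$ and bounded in $M\times[0,T']$ for each $T'<T$. Suppose that the weak derivatives $w_t$ and $\nabla^2(w^m)$ are locally integrable in $M\times[0,T)$.
\begin{enumerate}[\rm(a)]
\item If $\LL w\ge0$ a.e.\ and $w(\cdot,0)\ge u_0$, then $S\ge T$ and $u\le w$ for $t<T$.
\item If $\LL w\le0$ a.e., $w(\cdot,0)\le u_0$, and $w$ has compact support in $M\times[0,T']$ for each $T'<T$, then $u\ge w$ for $t<\min\{S,T\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Work on a compact time interval on which $u_j$ and $w$ exist. Put $z=u_j-w$ in case (a), and $z=w-u_j$ with $j$ large in case (b). Write $u_j^m-w^m=\omega\,(u_j-w)$ with $\omega\ge0$ bounded. For smooth $\varphi\ge0$ vanishing on $\partial B_j$ and some constant $c$,
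\[
\int_{B_j}(z\varphi)(t_0)\le\int_0^{t_0}\!\!\int_{B_j}\big[z\,(\varphi_t+\omega\Delta\varphi)+c\,z_+\varphi\big].
\]
In case (a) we dropped a boundary term, using $\partial_\nu\varphi\le0$. Choose smooth $\omega_n\ge1/n$ with $\|\omega_n-\omega\|_{L^2}=O(1/n)$. Let $\varphi$ solve $\varphi_t+\omega_n\Delta\varphi=0$ backwards from $\varphi(t_0)=\chi\in C_c^\infty(B_j)$, where $0\le\chi\le1$. Then $0\le\varphi\le1$, and multiplication by $\Delta\varphi$ gives $\iint\omega_n(\Delta\varphi)^2\le\frac12\int|\nabla\chi|^2$. Hence $\iint z(\omega-\omega_n)\Delta\varphi=O(n^{-1/2})$. Letting $n\to\infty$ and taking the supremum over $\chi$, we get $\int z_+(t_0)\le c\int_0^{t_0}\!\int z_+$. By Gronwall's lemma $z\le0$. Now let $j\to\infty$.
\end{proof}

\section{Statements of the main results}

The next four theorems contain Theorems 3.1--3.4 of \cite{GMP}, in the same order and with the same notation \eqref{U}. We begin with $p>m$.

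\begin{thm}\label{T1}
Assume \eqref{up}, $p>m$ and $\operatorname{supp}u_0\subset B_{R_0}$. With $s=\tau+t$, let either
\begin{enumerate}[\rm(i)]
\item $\zeta=s^{-\frac1{m-1}}(\log s)^{\frac\beta{m-1}}$ and $\eta=(\log s)^{-\beta}$, where $\beta\ge1$; or
\item $\zeta=s^{-\alpha}$ and $\eta=s^{-\beta}$, where $\frac1{p-1}<\alpha<\frac1{m-1}$ and $\beta=1-\alpha(m-1)$.
\end{enumerate}
Let $a\ge\max\{2R_0,\frac2{(m-1)\ell}\}$ and $C^{m-1}=\frac{m-1}m\,a^2$, and let $\tau$ be large, depending on $m,p,\beta,a$. If
\[
\|u_0\|_\infty\le2^{-\frac1{m-1}}C\zeta(0),
\]
then $S=\infty$ and $u\le U$. In particular $\|u(t)\|_\infty\le C\zeta(t)$, and $u(t)$ vanishes for $r\ge a/\eta(t)$.
\end{thm}

For a common $a$ and a common large $\tau$, the smallness threshold in (ii) exceeds the one in (i), because $\alpha<1/(m-1)$.

\begin{thm}\label{T2}
Assume \eqref{low} and $p>m$. With $s=T-t$, let either
\begin{enumerate}[\rm(i)]
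\item $\zeta=s^{-\alpha}(-\log s)^{\frac\beta{m-1}}$ and $\eta=(-\log s)^{-\beta}$, where $\alpha>\frac1{m-1}$ and $\beta>0$, or $\alpha=\frac1{m-1}$ and $0<\beta\le1$; or
\item $\zeta=s^{-\alpha}$ and $\eta=s^\beta$, where $\alpha>\frac1{m-1}$ and $0<\beta\le\frac{\alpha(m-1)-1}2$.
\end{enumerate}
Let $a>0$ and $C^{m-1}\ge\max\{\alpha(m-1)a,4\beta a^2\}$, and let $T\in(0,1)$ be small, depending on $m,p,N,k,\alpha,\beta,a,C$. If $u_0\ge C\zeta(0)$ in $B_{1+a/\eta(0)}$, then $S\le T$ and $u\ge U$ for $t<S$. In particular, there are compactly supported data for which $\|u(t)\|_\infty$ blows up in an arbitrarily short time.
\end{thm}

We turn to $p<m$.

\begin{thm}\label{T3}
Assume \eqref{up}, $1<p<m$ and $\operatorname{supp}u_0\subset B_{R_0}$. Then $S=\infty$ and
\begin{equation}\label{wave}
u(x,t)\le A\,(R_1+\sigma t-r)_+^{\frac1{m-p}},\qquad R_1:=R_0+\big(\|u_0\|_\infty/A\big)^{m-p},
\end{equation}
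where $A,\sigma>0$ depend only on $m,p,\ell$. Moreover, with $s=\tau+t$, let either
\begin{enumerate}[\rm(i)]
\item $\zeta=s^\alpha$ and $\eta=s^{-\beta}$, where $\alpha>\frac1{m-p}$ and $\beta>1$; or
\item $\zeta=e^{\alpha s}$ and $\eta=e^{-\beta s}$, where $\alpha,\beta>0$.
\end{enumerate}
Then, for any $C,a>0$, the bound $u\le U$ holds once $\tau$ is large enough.
\end{thm}

In \cite{GMP}, case (i) is obtained for $p<\frac{m+1}2$, $\alpha\ge\frac1{m-2p+1}$ and $\beta=\frac{1+\alpha(m-1)}2$. These values are covered, since $\frac1{m-2p+1}>\frac1{m-p}>\frac1{m-1}$. Case (ii) is obtained there for $p=\frac{m+1}2$, large $\alpha$ and $\beta=\frac{\alpha(m-1)}2$.

\begin{thm}\label{T4}
Assume \eqref{low} and $1<p<m$. With $s=\tau+t$, let $\zeta=s^\alpha$ and $\eta=s^{-\beta}$, where $0<\alpha<\frac1{m-1}$ and $\beta=\frac{1+\alpha(m-1)}2$. Let $a>0$ and $C^{m-1}\ge4\beta a^2$, and let $\tau$ be large, depending on $m,p,N,k,\alpha,a,C$. If $u_0\ge C\tau^\alpha$ in $B_{1+a\tau^\beta}$, then $u\ge U$ for $t<S$.

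Moreover, if merely $\inf_{B_2}u_0>0$, there is $\varepsilon>0$ such that $u^{m-1}\ge\varepsilon\,(1+\varepsilon t/4-r)_+$ for $t<S$.
\end{thm}

\begin{oss}
Suppose that $1<p<m$, that both curvature bounds hold, and that $u_0$ has compact support with $\inf_{B_2}u_0>0$. By Theorems \ref{T3} and \ref{T4}, the solution is global and tends to $+\infty$ everywhere, and the radius of its support is comparable to $t$ as $t\to\infty$.
\end{oss}

The last statement corresponds to \cite[Theorem 3.6]{GMP}. Let $\mathbb H^N_h$ be the hyperbolic space of curvature $-h^2$, and let $\lambda_1=(N-1)^2h^2/4$ be the bottom of its spectrum.

\begin{thm}\label{T5}
Assume $p\ge m$ and
\begin{equation}\label{sec}
\Delta r\ge(N-1)h\coth(hr)\qquad\text{in }M\setminus\{o\},
\end{equation}
which holds if the radial sectional curvatures are at most $-h^2$ \cite{GW}. Let $V$ be a positive, smooth, radial function on $\mathbb H^N_h$. If $p>m$, suppose that $-\Delta V=V^{p/m}$. If $p=m$, suppose that $-\Delta V=\lambda_1V$ and $h\ge2/(N-1)$. If $u_0\le V(r)^{1/m}$, then $S=\infty$ and $u\le V(r)^{1/m}$.
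\end{thm}

\section{A family of barriers}

Let $\lambda(t)$ and $R(t)$ be positive $C^1$ functions, let $d$ be either $r$ or $\rho$, and let $\gamma>1/m$. Consider
\[
w:=\lambda(t)\,\xi_+^\gamma,\qquad \xi:=R(t)-d(x).
\]
Such a function is regular enough for Lemma \ref{comp}. Indeed, the first derivative of $\xi\mapsto\xi_+^\gamma$ and the second derivative of $\xi\mapsto\xi_+^{m\gamma}$ are locally integrable, $\nabla d\ne0$ on the front $\{\xi=0\}$, and $r\in W^{2,1}_{\rm loc}(M)$ because $N\ge2$. So it suffices to check the sign of $\LL w$ in $\{\xi>0\}$, away from $o$. There the chain rule gives
\begin{equation}\label{id}
\LL w=\lambda'\xi^\gamma+\gamma\lambda R'\xi^{\gamma-1}+m\gamma\lambda^m\xi^{m\gamma-2}\big[\xi\,\Delta d-(m\gamma-1)|\nabla d|^2\big]-\lambda^p\xi^{p\gamma}.
\end{equation}
For $\gamma=\frac1{m-1}$, the function $w^{m-1}=b\,\xi_+$ is a cone of slope $b:=\lambda^{m-1}$. Dividing \eqref{id} by $\gamma\lambda b\,\xi^{\gamma-1}$, we see that $\LL w$ has the sign of
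\begin{equation}\label{E}
E:=\frac{R'}b-\frac m{m-1}|\nabla d|^2+\xi\left(\frac{b'}{b^2}+m\,\Delta d-(m-1)\,b^{\theta-1}\xi^\theta\right).
\end{equation}

\begin{pro}[Conical supersolutions]\label{P1}
Assume \eqref{up}. If
\[
R'\ge\frac m{m-1}\,b\qquad\text{and}\qquad\frac{b'}{b^2}+m\ell\ge(m-1)\,b^{\theta-1}R^\theta,
\]
then $w=[\,b\,(R-r)_+]^{1/(m-1)}$ satisfies $\LL w\ge0$.
\end{pro}

\begin{proof}
Insert $|\nabla r|=1$, $\Delta r\ge\ell$ and $\xi\le R$ in \eqref{E}.
\end{proof}

\begin{pro}[Travelling supersolution]\label{P2}
Assume \eqref{up} and $1<p<m$. Set
\[
\gamma:=\frac1{m-p},\qquad A:=\Big(\frac2{m\gamma\ell}\Big)^{\gamma},\qquad\xi_0:=\frac{2p\gamma}\ell,\qquad\sigma:=\frac{A^{p-1}}\gamma\,\xi_0^{1+(p-1)\gamma}.
\]
Then $w=A(R_1+\sigma t-r)_+^\gamma$ satisfies $\LL w\ge0$ for every $R_1>0$.
\end{pro}

\begin{proof}
Here $m\gamma-1=p\gamma$ and $m\gamma A^m=2A^p/\ell$. By \eqref{id} and \eqref{lapl},
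\[
\LL w\ge\gamma A\sigma\,\xi^{\gamma-1}+A^p\xi^{p\gamma-1}(\xi-\xi_0)=A^p\xi^{\gamma-1}\Big[\xi_0^{1+(p-1)\gamma}-\xi^{(p-1)\gamma}(\xi_0-\xi)\Big].
\]
The bracket is positive both for $\xi\ge\xi_0$ and for $0<\xi<\xi_0$.
\end{proof}

\begin{pro}[Conical subsolutions]\label{P3}
Assume \eqref{low}, and set $K:=1+mL$ and $\Lambda:=2K(4K)^\theta/(m-1)$. Suppose that on $[0,T)$
\begin{equation}\label{cond}
R\ge1,\qquad R'\le b/4,\qquad b'\le b^2,\qquad b^{\theta-1}\ge\Lambda.
\end{equation}
If $u_0^{m-1}\ge b(0)R(0)$ in $B_{1+R(0)}$, then $u^{m-1}\ge b\,(R-r)_+$ for $t<\min\{S,T\}$.
\end{pro}

\begin{proof}
Let $w^{m-1}=b\,(R-\rho)_+$. By \eqref{E}, \eqref{rho} and \eqref{cond},
\[
E\le\tfrac14-|\nabla\rho|^2+K\xi-2K\xi\,(4K\xi)^\theta.
\]
If $K\xi\le\frac14$, then $\rho=R-\xi\ge\frac34$, so that $E\le\frac14-\frac12+\frac14=0$. If $K\xi\ge\frac14$, then $E\le\frac14-K\xi\le0$. Thus $\LL w\le0$. Since $\rho\ge(r-1)_+$, we have $w(\cdot,0)\le u_0$. Lemma \ref{comp}(b) gives $u\ge w$, and the claim follows from $\rho\le r$.
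\end{proof}

\section{Proofs of the main results}

With $\kappa:=C^{m-1}/a$, the function \eqref{U} is the cone
\[
U^{m-1}=b\,(R-r)_+,\qquad b=\kappa\,\zeta^{m-1}\eta,\qquad R=a/\eta.
\]
Note that $bR=(C\zeta)^{m-1}$ and that
\begin{equation}\label{half}
U\ge2^{-\frac1{m-1}}C\zeta\qquad\text{where }r\le R/2.
\end{equation}

\subsection{Supersolutions}

\begin{proof}[Proof of Theorem \ref{T1}]
In both cases $b=\kappa/s$ with $\kappa=\frac{m-1}m\,a$. Hence $b'/b^2=-1/\kappa$, while $m\ell\ge2/\kappa$ by the choice of $a$. So Proposition \ref{P1} applies as soon as
\[
sR'\ge a\qquad\text{and}\qquad(m-1)\,b^{\theta-1}R^\theta\le1/\kappa.
\]
Both hold for large $s$. Indeed, $sR'$ equals $a\beta(\log s)^{\beta-1}$ in case (i) and $a\beta s^\beta$ in case (ii). Also $b^{\theta-1}R^\theta$ is a constant multiple of $s^{1-\theta}(\log s)^{\beta\theta}$, respectively $s^{1-\alpha(p-1)}$, and so tends to $0$. For $\tau\ge e$ we have $R(0)\ge a\ge2R_0$, so $u_0\le U(\cdot,0)$ by \eqref{half}. Apply Lemma \ref{comp}(a).
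\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
The wave of Proposition \ref{P2} lies above $u_0$ at $t=0$, so Lemma \ref{comp}(a) gives $S=\infty$ and \eqref{wave}. If $\tau\ge R_1$, it follows that $u(t)$ vanishes for $r\ge(1+\sigma)s$ and is at most $A[(1+\sigma)s]^{1/(m-p)}$. In both cases $R/s\to\infty$ and $\zeta/s^{1/(m-p)}\to\infty$ as $s\to\infty$. Hence \eqref{half} yields $u\le U$ for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
The argument is that of \cite{GMP}. Being radial and superharmonic on $\mathbb H_h^N$, the function $V$ has $V'\le0$. By \eqref{sec},
\[
-\Delta V(r)\ge-V''-(N-1)h\coth(hr)V'\ge V^{p/m}\qquad\text{in }M\setminus\{o\}.
\]
Apply Lemma \ref{comp}(a) to $w=V(r)^{1/m}$.
\end{proof}

\subsection{Subsolutions}

The assumptions on $u_0$ in Theorems \ref{T2} and \ref{T4} are exactly those of Proposition \ref{P3}, so we only have to check \eqref{cond}.

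\begin{proof}[Proof of Theorem \ref{T2}]
Put $\mu=\alpha(m-1)$, so that $\kappa\ge\max\{\mu,4a\beta\}$. We have $b=\kappa s^{-\nu}$, with $\nu=\mu$ in case (i) and $\nu=\mu-\beta$ in case (ii). In both cases $1\le\nu\le\mu$, so $b'/b^2=\nu s^{\nu-1}/\kappa\le1$. Next,
\[
\frac{R'}b=\frac{a\beta}\kappa\,s^{\mu-1}(-\log s)^{\beta-1}\ \text{ in case (i)},\qquad\frac{R'}b=\frac{a\beta}\kappa\,s^{\mu-1-2\beta}\ \text{ in case (ii)}.
\]
By the conditions on $\alpha$ and $\beta$, this is at most $\frac14$ for small $s$. Finally, $R\to\infty$ and $b^{\theta-1}\to\infty$ as $s\to0$, because $\theta>1$. So \eqref{cond} holds for small $T$, and $u\ge U$ for $t<\min\{S,T\}$. Since $U$ is unbounded as $t\to T^-$, we must have $S\le T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Now $b=\kappa s^{\beta-1}$ and $R=as^\beta$, with $0<\beta<1$. Thus $b'<0$ and $R'/b=a\beta/\kappa\le\frac14$. Moreover $R\to\infty$ and $b^{\theta-1}\to\infty$ as $s\to\infty$, because $\theta<1$. So \eqref{cond} holds on $[0,\infty)$ for large $\tau$. For the last claim take $b\equiv\varepsilon$ and $R=1+\varepsilon t/4$, with $\varepsilon$ so small that $\varepsilon^{\theta-1}\ge\Lambda$ and $\varepsilon\le\inf_{B_2}u_0^{m-1}$.
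\end{proof}

\begin{oss}\label{corr}
In \cite[Section 2.2]{GMP}, inequality \eqref{sec} is deduced from \eqref{up} with the same $h$, and the case $p>m$ of Theorem \ref{T5} is stated under \eqref{up} alone. Both statements fail on the complex hyperbolic plane with curvature in $[-4,-1]$. There $N=4$ and \eqref{up} holds with $h=\sqrt2$, but $\Delta r=2\coth r+2\coth2r\to4<3\sqrt2$. Hence $\Delta V(r)+V^{p/m}>0$ for large $r$, and the solution with datum $V^{1/m}$ does not stay below its datum. Theorems \ref{T1}--\ref{T4} are unaffected, since \eqref{lapl} suffices for them.

Under \eqref{up} alone, \eqref{sec} holds with $h/\sqrt{N-1}$ in place of $h$, and therefore so does Theorem \ref{T5}. To see this, put $y=\Delta r-(N-2)/r$. The principal curvatures of the spheres about $o$ are at least $1/r$, so $|\nabla^2r|^2\le(N-2)/r^2+y^2$. Thus $y'\ge\ell^2-y^2$ and $y(0^+)=+\infty$, which gives $y\ge\ell\coth(\ell r)$. By the convexity of $x\mapsto x\coth x$,
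\[
\Delta r\ge\frac{N-2}r+\ell\coth(\ell r)\ge\ell\coth\frac{\ell r}{N-1}.
\]
\end{oss}

\end{document}
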